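# Optimal Joint Source-Channel Codes for Block Fading Channels at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over a Rayleigh block fading channel whose state is known only to the receiver. When the source and channel bandwidths differ, the minimum expected distortion has been studied through high SNR exponents, approximate bounds and restricted families of codes. We determine it exactly over a range of finite SNR. For the single antenna, single block channel, there is an absolute constant $P_0>0$ such that analog transmission is optimal for every bandwidth ratio $b\ge1$ and every block length whenever $b\,SNR\le P_0$. In this range, extra bandwidth, layering and hybrid coding give no gain at fixed energy. The converse bounds what a code can gain over analog transmission at one SNR by what it wastes at weak channel states. We also show that analog transmission is strictly suboptimal at high SNR if $b>1$, and at every SNR under bandwidth compression or under bandwidth expansion with receive diversity. For $L$-block MIMO channels with $b\ge2L$, we find the minimum expected distortion to second order in the SNR.

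## I. Introduction

A sensor or camera that must deliver its data before a deadline often sees one fading state during the whole transmission, and does not know that state. A single code must then serve good and bad channels alike. A digital code fails below its design SNR and does not improve above it. An analog code adapts to every SNR, but it uses only one channel dimension per source sample.

We study this conflict for a Gaussian source. A block of $K$ samples is sent in $N$ channel uses, and the *bandwidth ratio* is $b=N/K$. The objective is the mean squared error averaged over the fading, called the expected distortion (ED). For a scalar channel with $b=1$, analog transmission meets Shannon's bound in every state [10]. For $b\ne1$ this argument fails.

Gündüz and Erkip [1] analyzed the high SNR exponent of ED for layered and hybrid codes. They found the optimal exponent for channels with one degree of freedom, and left the finite SNR problem open. Further exponents appear in [2], [3]. At finite SNR, the best layered digital code is found in [4], [5], and hybrid codes are given in [6], [7]. The converses in [7]–[9] treat the related problem of broadcasting the source to finitely many receivers.

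Analog transmission is optimal below an SNR threshold for broadcasting a bivariate source at matched bandwidth [11]. With mismatched bandwidth, it needs the least energy among codes required to do at least as well as it does at *every* noise level [12], [13]. That result does not address expected distortion, where a loss in some states can be traded for a gain in others. To our knowledge, the minimum ED of a Rayleigh channel with $b\neq1$ has not been determined at any finite SNR.

Our results are as follows.

- For the single antenna channel with $b\ge1$ and $P=b\,SNR\le P_0$, the minimum ED is exactly $P^{-1}e^{1/P}E_1(1/P)$. A similar statement holds for Rician fading and other distributions.
- The proof rests on an inequality for arbitrary codes that is independent of the block length and bandwidth. It comes from studying how the optimal estimates depend on the channel noise.
- With one transmit antenna and one block, analog transmission is optimal at some SNR if and only if $b=1$, or $b>1$ and there is one receive antenna.
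- For MIMO channels with $b\ge2L$, analog orthogonal designs are optimal to second order at low SNR.

The constant $P_0$ given by the proof is effective but very small. We do not find the sharp threshold, and we do not settle the general MIMO exponent.

Several ingredients are borrowed. The noisy copy of the source used in the converse comes from Ozarow [14] and Reznic, Feder and Zamir [7]. The derivative formulas and the concavity of mutual information are from [15], [16]. Trading a coded observation for a direct one is also the idea behind interpolation bounds in Bayesian inference [17]. The variance inequalities in Appendix B are classical [18].

Logarithms are natural, $x^+=\max\{x,0\}$, and $E_1(x)=\int_x^\infty e^{-u}u^{-1}du$. For random vectors and matrices we write
$$\langle u,v\rangle=\tfrac1n\mathbb E[u^Tv],\qquad \|u\|^2=\langle u,u\rangle,\qquad \|A\|^2=\tfrac1n\mathbb E\,\mathrm{tr}(AA^T),$$
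where $n=2K$. We set $\mathrm{mmse}(u|O)=\|u-\mathbb E[u|O]\|^2$. The letter $C$ denotes absolute constants that may change from line to line.

## II. System Model

The source samples are i.i.d. $\mathcal{CN}(0,1)$. As in [1], the channel is
$$\mathbf y[i]=\sqrt{SNR/M_t}\;\mathbf H[i]\mathbf x[i]+\mathbf z[i],\qquad i=1,\dots,N.$$
The $M_r\times M_t$ matrix $\mathbf H[i]$ takes $L$ independent values $\mathbf H_1,\dots,\mathbf H_L$, each for $N/L$ uses. The entries of these matrices and of the noise are i.i.d. $\mathcal{CN}(0,1)$. Only the receiver knows the channel. The encoder may be randomized, and satisfies $\sum_i\mathbb E|\mathbf x[i]|^2\le M_tN$.

For rational $b$, let $ED^*$ be the infimum of the expected distortion per sample over all block lengths and codes. Put $P=b\,SNR$.

Until Section V we take $M_t=L=1$. After combining the receive antennas and separating real and imaginary parts, the model becomes
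$$S\sim\mathcal N(0,I_n),\qquad Y=\sqrt t\,X+Z,\qquad \|X\|^2\le1,\qquad t=P\gamma. \tag{1}$$
Here $Z$ is standard Gaussian, $\gamma=|\mathbf H_1|^2$, and $X$ has dimension $bn$. With $D(t)=\mathrm{mmse}(S|Y)$, we have $ED=\mathbb E[D(t)]$.

For $b\ge1$, *analog transmission* sends $X=(S,0)$ and achieves $D(t)=1/(1+t)$. For $b<1$, it sends $bn$ of the samples with equal energy.

In the converses, the dimension of $X$ is arbitrary, and we may assume that $X$ is bounded with $\|X\|^2=1$. To see this, replace $X$ by $X_M=X1\{|X|\le M\}$. Bounded decoders approximate the optimal one, so dominated convergence gives $\limsup_M D_{X_M}(t)\le D_X(t)$. Fatou's lemma then transfers any lower bound on ED from $X_M$ to $X$. Finally, scaling a nonzero input up to unit energy cannot increase $D(t)$.

We use the following known result for vectors that are bounded or Gaussian.

**Theorem 2.1** ([15], [16]). *Let $O=(\sqrt{t_i}\,\xi_i+Z_i)_{i\le k}$, where the $Z_i$ are independent standard Gaussian vectors, independent of $\xi=(\xi_i)$. Then $\iota=\frac2nI(\xi;O)$ is jointly concave in $(t_1,\dots,t_k)\in[0,\infty)^k$, and*
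$$\partial_i\iota=\mathrm{mmse}(\xi_i|O),\qquad \partial_i\partial_j\iota=-\|\mathrm{Cov}(\xi_i,\xi_j|O)\|^2 .$$

## III. Expected Distortion Lower Bound

**Theorem 3.1.** *There is an absolute constant $P_0>0$ with the following property. If $M_t=M_r=L=1$, $b\ge1$ and $P=b\,SNR\le P_0$, then every code of every block length satisfies*
$$ED\ \ge\ \mathbb E\Big[\frac1{1+P\gamma}\Big]=\frac1P\,e^{1/P}E_1(1/P).$$
*Analog transmission attains this value.*

*Proof.* See Appendix E, which uses Theorem 3.6 below. ∎

### A. Comparison with Analog Transmission

Fix a code and let $W=(S,X)$. Give the receiver an additional noisy copy of the source, so that it observes
$$O=(\sqrt t\,X+Z_1,\ \sqrt\lambda\,S+Z_2).$$
Write $r=t+\lambda$, $d=1/(1+r)$ and $q=1-d$. Define
$$J(t,\lambda)=\tfrac2nI(W;O)-\ln(1+r).$$
This is the information advantage of the code over analog transmission, and $J(0,\lambda)=0$. Subscripts denote partial derivatives. By Theorem 2.1, $J_\lambda=\mathrm{mmse}(S|O)-d$ is the excess distortion.

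On the actual channel, where $\lambda=0$, put
$$J(t)=J(t,0),\qquad \ell(t)=J(t)+(1+t)J_\lambda(t,0),\qquad e(t)=\ell(t)+|J(t)|.$$
Then
$$D(t)-\frac1{1+t}=\frac{\ell(t)-J(t)}{1+t}. \tag{2}$$
We will see that $\ell\ge0$. It measures information that reaches the receiver without reducing the distortion.

It is convenient to work along rays $\lambda=\rho t$ with $0\le\rho\le1$. Set
$$j(t,\rho)=J(t,\rho t),\qquad \delta(t,\rho)=J_\lambda(t,\rho t).$$

**Lemma 3.2.** *We have $\ell\ge0$. For $t\le1$ and $0\le\rho\le1$,*
$$|j|\le e(t),\qquad |\delta|\le2e(t),\qquad j\ge J(t)-t\,e(t).$$

**Lemma 3.3.** *For $0<u\le t$,*
$$\frac{1+t}{t}J(t)\le\frac{1+u}{u}J(u)+\int_u^t\frac{\ell(\tau)}{\tau}\,d\tau .$$

*Proof.* Both lemmas are proved in Appendix A. ∎

Lemma 3.3 alone does not give Theorem 3.1. It allows an advantage acquired at a very small SNR $u$ to grow by a factor of order $t/u$. The next two lemmas rule out this growth.

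### B. Sensitivity to the Channel Noise

For a square integrable vector function $u$ of $W$, define
$$\mathcal Tu=\mathbb E\big[\mathbb E[u|O]\,\big|\,W\big].$$
The operator $\mathcal T$ is a compression of an orthogonal projection. Hence it is self-adjoint, $0\preceq\mathcal T\preceq1$, and $\mathrm{mmse}(u|O)=\langle u,(1-\mathcal T)u\rangle$.

Analog transmission satisfies $\mathcal TS=qS$. We measure the departure from this identity by
$$V(t,\rho)=\|\mathcal TS-qS\|^2 .$$

**Lemma 3.4.** *With $a=1-2q$, for $t>0$,*
$$a\,\partial_tj\le(4+3\rho)a\,\delta+2(2+\rho)V-(2+\rho)\,t\,\partial_t\delta-(1+\rho)^2\partial_\rho\delta. \tag{3}$$

*Proof.* See Appendix B. ∎

Unlike Lemma 3.3, this bound has no term of order $j/t$. It remains to control $V$, which we do by examining the same code at a higher SNR.

**Lemma 3.5.** *Let $0<t\le\theta\le1/8$ and $\tau=\sqrt{\theta t}$. Then*
$$V(t,\rho)\le8|\delta(t,\rho)|+\frac4\theta\big[j(\tau,\rho)-\tau\,\partial_\tau j(\tau,\rho)\big].$$

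*Proof.* See Appendix C. ∎

Integrating these bounds removes all the derivatives.

**Theorem 3.6.** *There is an absolute constant $C$ such that, for every code, every $0<T\le1/64$ and every $t>0$,*
$$J(t)\le C\Big(1+\frac t{T^{3/2}}\Big)\int_0^Te(\tau)\,d\tau+\frac t{1+t}\int_{T^{3/2}}^{\max\{t,T^{3/2}\}}\frac{\ell(\tau)}\tau\,d\tau .$$

*Proof.* See Appendix D. ∎

Both sides vanish for analog transmission, and the right side is linear in the departure from it. This is why the theorem gives exact optimality, with no residual error term.

## IV. Hybrid Digital-Analog Transmission

Theorem 3.1 assumes low SNR, one receive antenna and $b\ge1$. None of these assumptions can be dropped.

**Theorem 4.1.** *Let $M_t=L=1$. Analog transmission is strictly suboptimal in each of the following cases:*

1. *$b>1$, $M_r=1$ and $P\ge100$;*
2. *$b>1$, $M_r\ge2$ and any $P>0$;*
3. *$b<1$, any $M_r$ and any $P>0$.*

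*Proof.* See Appendix F. ∎

The first case uses the hybrid code of [6], [1]. In the second, the positions of the analog samples carry a digital message at no cost in energy. Signaling by position is familiar from pulse position modulation, which is applied to source transmission in [19]. In the third case, the encoder favors samples of large magnitude and describes its selection digitally.

Together with the classical case $b=1$, Theorems 3.1 and 4.1 give a classification.

**Corollary 4.2.** *For $M_t=L=1$, analog transmission is optimal at some $SNR>0$ if and only if $b=1$, or $b>1$ and $M_r=1$.*

## V. Multiple Antennas and Multiple Fading Blocks

With diversity, coding can improve on analog transmission, but the improvement is of small order.

**Theorem 5.1.** *Let $p=LM_tM_r$ and fix $b\ge2L$. As $P=b\,SNR\to0$,*
$$ED^*=1-M_rP+M_r^2\Big(1+\frac1p\Big)P^2+o(P^2).$$
*This performance is achieved by sending the unquantized samples through an orthogonal space-time design in every block. The lower bound holds for all $b$.*

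*Proof.* See Appendix G. ∎

## VI. Discussion of the Results

For a single antenna, a transmitter that knows the channel achieves
$$\mathbb E[(1+SNR\,\gamma)^{-b}]=1-P+(1+1/b)P^2+O(P^3).$$
The true optimum in Theorem 3.1 is $1-P+2P^2+O(P^3)$. Thus the informed transmitter bound, which gives the correct high SNR exponent for this channel [1], already misses the second order term when $b>1$. Additional bandwidth helps the informed transmitter and does nothing for the uninformed one.

The very weak channel states explain the result. In the second scheme of Theorem 4.1, a position message decodable above SNR $t_0$ has rate of order $t_0^2$. Receivers below $t_0$ cannot locate the samples, and lose an amount of order $\mathbb E[t\,1\{t<t_0\}]$. With receive diversity this loss is $o(t_0^2)$, so the message is worth sending. With one antenna it is of order $t_0^2/P$, which is too large when $P$ is small. Theorem 3.1 shows that no other code avoids this cost.

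## VII. Generalization to Other Fading Distributions

The proofs use little about the distribution of $\gamma$ in (1).

**Theorem 7.1.** *Let $b>1$.*

1. *Suppose $\gamma$ has a density that is at least $\kappa\Pr\{\gamma>x\}$ at every $x\ge0$, for some $\kappa>0$. Then analog transmission is optimal for all $P\le P_0$, where $P_0>0$ depends only on $\kappa$ and the median of $\gamma$.*
2. *Suppose $\Pr\{\gamma<x\}=o(x)$ as $x\to0$. Then analog transmission is suboptimal for every $P>0$.*

*Proof.* Appendices E and F are written under these hypotheses. ∎

The first part covers Rician fading and Nakagami-$m$ fading with $m\le1$. The second covers Nakagami-$m$ fading with $m>1$, and every distribution supported on finitely many positive gains.

## VIII. Conclusion

We found the minimum expected distortion of a Gaussian source over a slow Rayleigh fading channel with bandwidth expansion, at all SNRs below a threshold. Analog transmission is optimal there. It ceases to be optimal with receive diversity, with bandwidth compression, or at high SNR. The sharp threshold and the optimal code above it remain open.

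## Appendix A: Proofs of Lemmas 3.2 and 3.3

**Lemma 3.2.** Let $D=\mathrm{mmse}(S|O)$ and $G=(1+r)J$. The Gaussian rate-distortion bound gives $D\ge de^{-J}\ge d(1-J)$. Hence
$$G_\lambda=J+(D-d)/d\ge0 .$$
Let $\Sigma=\mathrm{Cov}(S|O)$. The Cauchy–Schwarz inequality gives $\|\Sigma\|^2\ge D^2$, so by Theorem 2.1,
$$G_{\lambda\lambda}=2(D-d)+\frac{d^2-\|\Sigma\|^2}d\le-\frac{(D-d)^2}d\le0 .$$
Therefore $0\le G_\lambda(t,\lambda)\le\ell(t)$, and
$$(1+t)J(t)\le G(t,\lambda)\le(1+t)J(t)+\lambda\ell(t).$$
For $\lambda\le t\le1$, dividing by $1+r$ gives both bounds on $j$. The bound on $\delta$ follows from $\delta=(G_\lambda-j)/(1+r)$. ∎

**A tangent inequality.** We claim that, for every square integrable $F=F(W)\in\mathbb R^n$,
$$j-t\,\partial_tj\ \ge\ 1-(1+r)\|S-F\|^2-\frac{(1+r)^2}r\,\mathrm{mmse}(F|O). \tag{4}$$
The right side is continuous in $F$ in mean square, so we may take $F$ bounded.

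Let $g^2=r/(1+r)^2$, and apply Theorem 2.1 to $(X,S,F/g)$. The tangent plane at $(t,\lambda,0)$ lies above the value at $(0,0,1)$. This gives
$$\ln(1+r)-q+j-t\,\partial_tj+g^{-2}\mathrm{mmse}(F|O)\ \ge\ \tfrac2nI(S;F+gZ).$$
Using $F+gZ$ as an estimate of $S$, the right side is at least $-\ln(\|S-F\|^2+g^2)$. Now apply
$$-\ln x\ge\ln(1+r)+1-(1+r)x$$
and $(1+r)g^2=q$ to obtain (4).

**Lemma 3.3.** Take $\rho=0$ and $F=qS$ in (4). The result is $J-tJ'\ge-t\delta$. Since $\delta=(\ell-J)/(1+t)$, this is equivalent to
$$\big((1+t)J/t\big)'\le\ell/t.$$
Integrate from $u$ to $t$. ∎

## Appendix B: Proof of Lemma 3.4

Let
$$\Phi=\mathrm{Cov}(X|O),\qquad\Gamma=\mathrm{Cov}(X,S|O),\qquad\Sigma=\mathrm{Cov}(S|O).$$
A bar denotes conditional expectation given $W$. By Theorem 2.1,
$$\|\Gamma\|^2=d^2-J_{t\lambda},\qquad\|\Sigma\|^2=d^2-J_{\lambda\lambda}. \tag{5}$$

For $\|u\|=1$, let $v(u)=\|\mathbb E[u|O]-\mathcal Tu\|^2$. This is the variance of the estimate caused by the noise. Expanding the squares,
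$$v(u)=\langle u,\mathcal Tu\rangle-\|\mathcal Tu\|^2=rd^2-a\big(\mathrm{mmse}(u|O)-d\big)-\|\mathcal Tu-qu\|^2 .$$
In particular,
$$v(S)=rd^2-a\delta-V,\qquad v(X)\le rd^2-aJ_t. \tag{6}$$

For a function $h$ of a standard Gaussian vector with square integrable gradient,
$$|\mathbb E\nabla h|^2\le\mathrm{Var}\,h\le\tfrac12\big(|\mathbb E\nabla h|^2+\mathbb E|\nabla h|^2\big). \tag{7}$$
Indeed, let $v_k$ be the squared norm of the Hermite component of degree $k$. Then $|\mathbb E\nabla h|^2=v_1$, $\mathrm{Var}\,h=\sum_{k\ge1}v_k$ and $\mathbb E|\nabla h|^2=\sum_k kv_k$.

Fix $W$ and differentiate the posterior means with respect to $(Z_1,Z_2)$. The Jacobian of $\mathbb E[X|O]$ is $(\sqrt t\,\Phi,\sqrt\lambda\,\Gamma)$, and that of $\mathbb E[S|O]$ is $(\sqrt t\,\Gamma^T,\sqrt\lambda\,\Sigma)$. Apply (7) to each coordinate and average over $W$. Since $\|\bar\Sigma\|\le\|\Sigma\|$, we get
$$v(X)\ge t\|\bar\Phi\|^2+\lambda\|\bar\Gamma\|^2, \tag{8}$$
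$$2v(S)\le t\|\bar\Gamma\|^2+t\|\Gamma\|^2+2\lambda\|\Sigma\|^2. \tag{9}$$

The matrix $B=\begin{pmatrix}\bar\Phi&\bar\Gamma\\\bar\Gamma^T&\bar\Sigma\end{pmatrix}$ is positive semidefinite. Hence $\mathrm{tr}(BQBQ)\ge0$ for $Q=\mathrm{diag}(I,-I)$, which yields
$$\|\bar\Phi\|^2\ge2\|\bar\Gamma\|^2-\|\Sigma\|^2. \tag{10}$$

From (5), (6) and (9),
$$t\|\bar\Gamma\|^2\ge td^2-2a\delta-2V+tJ_{t\lambda}+2\lambda J_{\lambda\lambda}.$$
From (5), (6), (8) and (10),
$$rd^2-aJ_t\ge(2+\rho)\,t\|\bar\Gamma\|^2-td^2+tJ_{\lambda\lambda}.$$
Substitute the first bound into the second. The $d^2$ terms cancel because $r=(1+\rho)t$, leaving
$$aJ_t\le(2+\rho)\big(2a\delta+2V-tJ_{t\lambda}-2\lambda J_{\lambda\lambda}\big)-tJ_{\lambda\lambda}.$$
Finally, $\partial_tj=J_t+\rho\delta$, $\partial_t\delta=J_{t\lambda}+\rho J_{\lambda\lambda}$ and $\partial_\rho\delta=tJ_{\lambda\lambda}$. These substitutions give (3). ∎

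## Appendix C: Proof of Lemma 3.5

Let $O,\mathcal T,r,q$ refer to the point $(t,\rho t)$, and let $O'$ be the observation at $(\tau,\rho\tau)$. Put
$$k=\tau/t\ge1,\qquad r'=kr\le\tfrac14,\qquad\vartheta=kr'=(1+\rho)\theta\le\tfrac14 .$$

We first show that
$$\mathrm{mmse}(F|O')\le\langle F,\beta(\mathcal T)F\rangle,\qquad\beta(x)=\frac{1-x}{1+(k-1)x}. \tag{11}$$
Realize $O$ as $k^{-1/2}O'+(1-1/k)^{1/2}Z'$, with $Z'$ independent standard Gaussian. For a function $u$ of $W$, let $h=\mathbb E[u|O]$ and $\tilde h=\mathbb E[h|O']$. Both have conditional mean $\mathcal Tu$ given $W$.

Given $W$, the noises in $O$ and $O'$ have correlation $k^{-1/2}$. Passing from $h$ to $\tilde h$ therefore multiplies the Hermite component of degree $i$ by $k^{-i/2}$, and reduces the conditional variance by at least the factor $k$. Hence
$$\|F-\tilde h\|^2\le\|F-\mathcal Tu\|^2+k^{-1}\langle u,(\mathcal T-\mathcal T^2)u\rangle .$$
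The choice $u=k(1+(k-1)\mathcal T)^{-1}F$ gives (11).

Let $\sigma$ be the spectral measure of $S$ for $\mathcal T$. It is a probability measure on $[0,1]$, with
$$\int(x-q)\,d\sigma=-\delta(t,\rho),\qquad\int(x-q)^2d\sigma=V(t,\rho).$$
Apply (4) at $(\tau,\rho\tau)$ with $F=\psi(\mathcal T)S$, where $\psi=r'/(r'+(1+r')\beta)$. By (11),
$$j-\tau\,\partial_\tau j\ \ge\ \int\frac{r'\,(1-(1+r')\beta)}{r'+(1+r')\beta}\,d\sigma=\vartheta(1+r)\int\frac{x-q}{\Delta(x)}\,d\sigma,$$
where $\Delta(x)=(1+2r')(1-x)+\vartheta x$.

On $[0,1]$ we have $0<\Delta\le1+2r'$, and $\Delta(q)=(1+r')^2/(1+r)$. Therefore
$$\frac{\Delta(q)}{\Delta(x)}(x-q)=(x-q)+\frac{1+2r'-\vartheta}{\Delta(x)}(x-q)^2\ \ge\ (x-q)+\tfrac12(x-q)^2 .$$
It follows that
$$j-\tau\,\partial_\tau j\ \ge\ \theta\,(1+\rho)\Big(\frac{1+r}{1+r'}\Big)^2\Big(\frac V2-\delta\Big).$$
The product $(1+\rho)\big(\frac{1+r}{1+r'}\big)^2$ lies in $[1/2,2]$. The right side is thus at least $\theta(V/4-2|\delta|)$, which proves the lemma. ∎

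## Appendix D: Proof of Theorem 3.6

Set $\theta=\sqrt T$ and $A=\int_0^Te$. Fix $0<s\le T^{3/2}/2$, so that
$$2s\le T\le\theta\le\tfrac18,\qquad\sqrt{2\theta s}\le T.$$
Let $\omega(t)$ equal $1$ on $[0,s]$, decrease linearly to $0$ on $[s,2s]$, and vanish afterwards. On its support, $r\le1/4$ and $a\ge3/5$.

Multiply (3) by $\omega/a$ and integrate over $0<t<2s$ and $0<\rho<1$. We treat the resulting terms in turn.

*The left side.* Since $j(0,\rho)=0$, integration by parts and Lemma 3.2 give
$$\iint\omega\,\partial_tj=\frac1s\int_s^{2s}\!\!\int_0^1j\,d\rho\,dt\ \ge\ \frac1s\int_s^{2s}J(t)\,dt-2A .$$

*The terms in $\delta$.* Integrate the two derivative terms by parts. The functions $\partial_t(t\omega/a)$, $(1+\rho)^2/a$ and $\partial_\rho\big((1+\rho)^2/a\big)$ are bounded by absolute constants, because $t|\omega'|\le2$. There are no boundary terms in $t$. The boundary terms in $\rho$ involve only $\delta(t,0)$ and $\delta(t,1)$. Since $|\delta|\le2e(t)$, all these terms contribute at most $CA$.

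*The term in $V$.* It is at most $10\iint\omega V$, to which we apply Lemma 3.5. The $|\delta|$ term again contributes at most $CA$. For the other term, substitute $t=\tau^2/\theta$, write $\tilde\omega(\tau)=\omega(\tau^2/\theta)$, and integrate by parts:
$$\frac8{\theta^2}\int_0^T\tilde\omega\,\tau\,(j-\tau\,\partial_\tau j)\,d\tau=\frac8{\theta^2}\int_0^T\big(\tau\tilde\omega+(\tau^2\tilde\omega)'\big)\,j\,d\tau .$$
We have $|\tau\tilde\omega+(\tau^2\tilde\omega)'|\le7\tau\le7\theta^2$ and $|j|\le e(\tau)$. This expression is therefore at most $56A$.

Altogether, $s^{-1}\int_s^{2s}J\le CA$. Hence some $u\in[s,2s]$ satisfies $J(u)\le CA$. For $t\ge2s$, Lemma 3.3 now gives
$$J(t)\le\frac{Ct}sA+\frac t{1+t}\int_{2s}^t\frac{\ell(\tau)}\tau\,d\tau .$$
Take $s=\frac12\min\{t,T^{3/2}\}$ to finish the proof. ∎

## Appendix E: Proofs of Theorem 3.1 and Theorem 7.1(1)

Let $f$ be the density of $t$, and let $\bar F(\tau)=\Pr\{t>\tau\}$. Suppose $\bar F\le hf$ on $[u,\infty)$. Then, for $\tau\ge u$,
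$$\int_\tau^\infty tf(t)\,dt=\tau\bar F(\tau)+\int_\tau^\infty\bar F\ \le\ h(\tau+h)f(\tau).$$
Since $\ell\ge0$, exchanging the order of integration gives
$$\mathbb E\Big[\frac t{(1+t)^2}\int_u^{\max\{t,u\}}\frac{\ell(\tau)}\tau\,d\tau\Big]\le h\Big(1+\frac hu\Big)\,\mathbb E\Big[\frac{\ell(t)}{1+t}\Big]. \tag{12}$$

Under the hypothesis of Theorem 7.1(1), we have $\bar F\le hf$ everywhere, with $h=P/\kappa$. In particular, $\mathbb E[t]\le h$. Rayleigh fading is the case $\kappa=1$.

Let $\mu>0$ be the median of $\gamma$, and take $T=\mu P\le1/64$. Define
$$\Lambda=\mathbb E\Big[\frac{e(t)}{1+t}\Big].$$
This is finite because $|J(t)|\le t$ and $|\delta|\le1$. On $[0,T]$ we have $f\ge1/(2h)$, so $\int_0^Te\le4h\Lambda$.

The right side of Theorem 3.6 is nonnegative, so it also bounds $J^+$. Divide by $1+t$, take expectations and use (12):
$$\mathbb E\Big[\frac{J^+(t)}{1+t}\Big]\le Ch\Big(1+\frac h{T^{3/2}}\Big)\Lambda=C\Big(\frac P\kappa+\frac{\sqrt P}{\kappa^2\mu^{3/2}}\Big)\Lambda .$$
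Choose $P_0$ so that the last coefficient is at most $1/4$ for $P\le P_0$. Since $\ell-J=e-2J^+$, equation (2) gives
$$ED-\mathbb E\Big[\frac1{1+t}\Big]=\Lambda-2\,\mathbb E\Big[\frac{J^+(t)}{1+t}\Big]\ \ge\ \frac\Lambda2\ \ge\ 0 .$$
Analog transmission has $ED=\mathbb E[1/(1+t)]$, so it is optimal. ∎

## Appendix F: Proofs of Theorem 4.1 and Theorem 7.1(2)

We use the channel coding and rate-distortion theorems as $n\to\infty$, with rates measured in units of $n/2$ nats. A rate $R$ Gaussian quantizer with centroid reconstruction leaves a residual of variance $e^{-R}+o(1)$, orthogonal to the reconstruction.

A message decodable at SNR $t_0$ is decodable at every $t\ge t_0$. Projecting the final estimate onto the ball of radius $2\sqrt n$ makes the contribution of decoding errors vanish. Constants $c_i>0$ may depend on $b$, $P$ and the fading distribution.

**Case 1.** Quantize the source and send the index over the $(b-1)n$ spare uses with energy $\eta n$. The rate $R=2\eta+O(\eta^2)$ is decodable for $t\ge2$. Send the residual in analog form with the remaining energy. Linear estimation gives
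$$D(t)\le\frac{e^{-R}}{1+(1-\eta)t}+(1-e^{-R})\,1\{t<2\}.$$
At $\eta=0$ this is analog transmission. The derivative of its expectation there is
$$\mathbb E\frac t{(1+t)^2}-2\,\mathbb E\frac1{1+t}+2\Pr\{t<2\}\ \le\ \frac{4-e^{1/P}E_1(1/P)}P,$$
which is negative for $P\ge100$.

**Case 2.** Assume $\Pr\{\gamma<x\}=o(x)$, as holds for $M_r\ge2$. Let $\alpha=\min\{b-1,1/2\}$. Give each of $\alpha n$ samples two channel uses, and send it in the one selected by a bit of a binary codeword. Send the other samples as in analog transmission.

The binary codeword sees a memoryless channel with output laws $\mathcal N(0,\mathrm{diag}(1+t,1))$ and $\mathcal N(0,\mathrm{diag}(1,1+t))$. Comparing the magnitudes of the two outputs shows that their total variation distance is at least $\frac4\pi\arctan\sqrt{1+t}-1$. By Pinsker's inequality, the capacity at $t_0\le1$ is at least a constant times $t_0^2$. Use the codeword to carry a quantization of the other samples at rate $R=c_1t_0^2$.

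Receivers with $t\ge t_0$ learn the positions. They achieve distortion $1/(1+t)$ on the first group and $1/(e^R+t)$ on the second. The remaining receivers lose at most $t$ relative to analog transmission. The net improvement is at least
$$c_2t_0^2-t_0\Pr\{t<t_0\},$$
which is positive for small $t_0$.

**Case 3.** Let $\alpha=\min\{b/2,1-b\}$. Form $\alpha n$ pairs of samples, and send one member of each pair in analog form. Send another $(b-\alpha)n$ samples on the remaining uses.

Choose the members with a rate-distortion code whose distortion measure is the square of the omitted sample. Use the test channel that selects the larger magnitude with probability $1/2+\zeta$. Its rate is $O(\zeta^2)$, and the selected samples have mean square at least $1+c_3\zeta$.

Superimpose the selection index on the second group, using a fraction $\eta$ of that group's energy. Those analog samples are Gaussian and independent of the index. Treating them as noise, the index is decodable at $t_0\le1$ with $\eta=O(\zeta^2/t_0)$.

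A receiver with $t\ge t_0$ loses $O(\eta)$ on the second group. It recovers the fraction $t/(b+t)$ of the energy of the selected samples, and so gains at least $\alpha c_3\zeta\,t/(b+t)$. Every other receiver loses at most $t$. The net improvement is at least
$$c_4\zeta-c_5\zeta^2/t_0-t_0\Pr\{t<t_0\}.$$
Taking $\zeta=c_4t_0/(2c_5)$ and $t_0$ small makes this positive. ∎

## Appendix G: Proof of Theorem 5.1

Let $R=\sum_l\mathrm{tr}(\mathbf H_l\mathbf H_l^\dagger)$, which has the Gamma distribution with shape $p$ and unit scale.

**Achievability.** Complex orthogonal designs of rate $1/2$ exist for every $M_t$ [20]. Since $b\ge2L$, all the samples fit into each block. With equal energy in the blocks, linear combining gives each sample the SNR $PR/(LM_t)$. Hence
$$ED=\mathbb E\Big[\frac1{1+PR/(LM_t)}\Big], \tag{13}$$
and $\mathbb ER=p$, $\mathbb ER^2=p(p+1)$ give the stated expansion.

**Converse.** First consider (1) with $t=wR$, where $w\to0$. Fix $\epsilon>0$ and put $u=\epsilon w\le1$. The Gamma density is at least $\kappa_\epsilon\Pr\{R>x\}$ on $[\epsilon,\infty)$, for some $\kappa_\epsilon>0$.

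Since $\mathrm{mmse}(X|O)\le1$, we have $J(t)\le t-\ln(1+t)\le t^2/2$. Use this bound for $t\le u$, and Lemma 3.3 for $t>u$. With (12) for $h=w/\kappa_\epsilon$, we obtain
$$\mathbb E\Big[\frac{J(t)}{1+t}\Big]\le\epsilon pw^2+\frac w{\kappa_\epsilon}\Big(1+\frac1{\epsilon\kappa_\epsilon}\Big)\mathbb E\Big[\frac{\ell(t)}{1+t}\Big].$$
The last coefficient is at most $1$ for small $w$. As $\epsilon$ is arbitrary, (2) gives, uniformly over all codes,
$$\mathbb E[D(wR)]\ge\mathbb E\Big[\frac1{1+wR}\Big]-o(w^2). \tag{14}$$

Now write $\mathbf H_l=\sqrt R\,\hat{\mathbf H}_l$. The direction $\hat{\mathbf H}=(\hat{\mathbf H}_l)_l$ is uniform on the unit sphere and independent of $R$. Conditioned on it, the MIMO code is an instance of (1) with $t=wR$, where
$$w=\frac{SNR}{M_tK}\sum_i\mathbb E\big[\,|\hat{\mathbf H}[i]\mathbf x[i]|^2\,\big|\,\hat{\mathbf H}\big]\le P .$$
Since $\mathbb E[\hat{\mathbf H}_l^\dagger\hat{\mathbf H}_l]=I/(LM_t)$, we also have $\mathbb E[w]\le P/(LM_t)$.

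Average (14) over the direction. The function $w\mapsto1/(1+wR)$ is convex and decreasing, so Jensen's inequality shows that every code has ED at least (13) minus $o(P^2)$. ∎
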